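\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tor}{(\C^\times)^n}
\newcommand{\dd}{\partial}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cF}{\mathcal{F}}

\title[Klein's bound in higher dimensions]{Klein's bound on real inflection points has no analogue for hypersurfaces of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Klein, at most one third of the inflection points of a smooth real plane curve are real. For a hypersurface in $\CP^n$, the role of inflection points is played by the parabolic points whose tangent hyperplane contains a given subspace of codimension three. For each $n\geq 3$ we construct real hypersurfaces of growing degree for which the proportion of real points among them tends to one, simultaneously for all real subspaces.
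\end{abstract}
\maketitle

\section{Introduction}

Let $X=\{F=0\}\subset\CP^n$ be a smooth hypersurface of degree $d\geq 3$, and let
$$\Gamma:X\to(\CP^n)^\vee,\qquad x\mapsto T_xX,$$
be its Gauss map. The critical points of $\Gamma$ form the {\em parabolic locus} of $X$. It is cut out on $X$ by the Hessian determinant $\Hess F$.

\begin{definition}
Let $L\subset\CP^n$ be a linear subspace of codimension $3$. A parabolic point $x\in X$ is called {\em $L$-stationary} if $L\subset T_xX$.
\end{definition}

If $v_1,\dots,v_{n-2}\in\C^{n+1}$ span $L$, then the $L$-stationary points are the solutions of
\begin{equation}\label{system}
F=\dd_{v_1}F=\dots=\dd_{v_{n-2}}F=\Hess F=0.
\end{equation}
The B\'ezout number of this system is
$$\iota_n(d)=(n+1)\,d\,(d-1)^{n-2}(d-2).$$
For generic $X$ and $L$, the solutions correspond to the inflection points of the apparent contour of $X$ under the projection from $L$ to a plane. Dually, they correspond to the cusps of a plane section of the dual hypersurface. For $n=2$ the subspace $L$ is empty, and we get the $3d(d-2)$ inflection points of a plane curve. For $n=3$ we get Salmon's number $4d(d-1)(d-2)$ of stationary tangent planes through a point (see e.g. \cite{Ded}).

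A solution of $n$ equations on an $n$-dimensional manifold is called {\em simple} if the Jacobian matrix is invertible there. When $X$ and $L$ are real, we denote by $s(X,L)$ the number of real simple solutions of \eqref{system}. Thus $s(X,L)\leq\iota_n(d)$.

For $n=2$, Klein's formula \cite{Kle} gives
\begin{equation}\label{klein}
s(X,\emptyset)\leq d(d-2)=\tfrac13\,\iota_2(d),
\end{equation}
and this bound is sharp (see \cite{BLdM} for a tropical proof). Log-inflection points of curves in $(\C^\times)^2$ behave differently. Mikhalkin and Renaudineau \cite{MR} located them near a smooth tropical limit, and their description shows that all of them can be real. We prove that, starting from surfaces, the classical Gauss map is asymptotically just as unconstrained.

\begin{theorem}\label{main}
For every $n\geq 3$ there exist smooth real hypersurfaces $X_d\subset\CP^n$ of degree $d\geq 3$ such that
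$$\lim_{d\to\infty}\ \min_L\ \frac{s(X_d,L)}{\iota_n(d)}=1,$$
where the minimum is taken over all real linear subspaces $L$ of codimension $3$.
\end{theorem}

In particular, for $n\geq 3$ no inequality $s(X,L)\leq c\,\iota_n(d)$ with $c<1$ holds in all degrees, even if $L$ is allowed to be chosen after $X$.

Denote by $\vol\Gamma_X$ the $(n-2)$-dimensional volume of the Gauss image of the real parabolic locus of $X$, counted with multiplicity, for the round metric on $(\RP^n)^\vee$.

\begin{corollary}\label{crofton}
One has $\vol\Gamma_X\leq\iota_n(d)\vol\RP^{n-2}$ for every smooth real hypersurface $X$ of degree $d$. For every $n\geq3$ this inequality is asymptotically sharp as $d\to\infty$.
\end{corollary}

\begin{remark}
Klein's formula has been generalized to singular curves and to higher dimensions as a relation between Euler characteristics (see \cite{Vir88}), and it has a logarithmic version \cite{MO}. The first-order counterpart of Corollary \ref{crofton}, concerning the Gauss image of the whole real hypersurface, is Orevkov's theorem on the sharpness of Risler's bound for the total curvature (see \cite{Ore} and also \cite{BLR}). For the related count of cuspidal members in a real net of plane curves, Ganor and Shustin \cite{GS} realize a positive proportion of the complex number. We use Viro's patchworking \cite{Vir} to glue solutions of equations involving derivatives, as Bertrand and Brugall\'e \cite{BB} did for Hessian curves and as is done in \cite{ACG} for special parabolic points of graphs.
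\end{remark}

The new ingredient is Proposition \ref{key}. We fix a hypersurface in $\tor$ and vary the identification of $\tor$ with the torus of $\CP^n$. Along a suitable sequence in $GL_n(\Z)$ the Hessian equation in \eqref{system} splits into four factors, and the zeros of each factor can be made real. Such a sequence exists only if $n\geq 3$.

\section{The case of surfaces}

For $n=3$ our construction gives a more precise statement.

\begin{theorem}\label{surfaces}
There exist a constant $C$ and, for every $d\geq3$, a smooth real surface $X_d\subset\CP^3$ of degree $d$ such that
$$s(X_d,O)\geq 4d(d-1)(d-2)-Cd^2$$
for every point $O\in\RP^3$.
\end{theorem}

\begin{remark}
Let us compare this with Klein's formula. For generic real $X$ and $O$, the apparent contour has degree $d(d-1)$, class $d(d-1)^2$, and $d(d-1)(d-2)$ cusps. Denote by $\kappa$, $\delta$ and $\tau$ the numbers of its real cusps, solitary nodes and solitary bitangents. Klein's formula for the contour reads
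$$s(X,O)+2\tau=d(d-1)(d-2)+\kappa+2\delta,$$
so that $s(X,O)\leq\frac12\iota_3(d)+2\delta$. The contour of a cubic surface has no nodes, so at most $12$ of its $24$ stationary points are real. Thus the error term in Theorem \ref{surfaces} cannot be omitted for all $d$. For large $d$, the theorem shows that $\delta$ can make up for almost all of the missing half.
\end{remark}

\begin{remark}
Our results are asymptotic. We do not know whether the equality $s(X,L)=\iota_n(d)$ occurs for large $d$. Also, we do not settle Arnold's question on the maximal number of connected components of a parabolic curve (see \cite{BB}).
\end{remark}

\section{Stationary points and the logarithmic Gauss map}

Simplicity of a solution depends only on the ideal generated locally by the equations. We will repeatedly use that real simple solutions are {\em stable}: if a real holomorphic system is perturbed slightly among real systems, uniformly on a complex neighborhood of a real simple solution, then the new system has a real simple solution nearby. Indeed, the nearby solution exists and is unique, so it is fixed by the complex conjugation.

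We first rewrite \eqref{system} in the chart $x_0=1$. Put $g=F(1,x_1,\dots,x_n)$. By Euler's identities, one has modulo $g$
\begin{equation}\label{affine}
\dd_vF\equiv\sum_{j=1}^n(v^j-v^0x_j)\frac{\dd g}{\dd x_j},
\qquad
\Hess F\equiv(d-1)^2\det\begin{pmatrix}0&dg\\ {}^tdg&d^2g\end{pmatrix},
\end{equation}
where $v=(v^0,\dots,v^n)$. If $g$ is multiplied by a non-vanishing function $u$, then modulo $g$ the two expressions are multiplied by $u$ and $u^{n+1}$. So simple $L$-stationary points can be computed from any local equation. In particular, they are defined for a hypersurface of the torus of $\CP^n$ given by a Laurent polynomial.

By a {\em flag} we mean a pair $(\lambda,W)$, where $W$ is a two-dimensional space of linear forms on $\R^n$ and $\lambda\in W$ is a non-zero form considered up to scaling. Let $f$ be a real holomorphic function on $\C^n$. Choose a basis $e_3,\dots,e_n$ of the common kernel of the forms from $W$, and put
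$$H=\det\big(d^2f(e_m,e_{m'})\big)_{3\leq m,m'\leq n}.$$

\begin{definition}\label{weight}
A {\em $\lambda$-turning point} of $f$ is a solution of
$$f=0,\qquad df|_{\ker\lambda}=0.$$
A {\em $W$-cusp} of $f$ is a solution of
$$f=df(e_3)=\dots=df(e_n)=H=0.$$
A point of either kind is called {\em good} if it is a real simple solution of its system and is not a point of the other kind. We set
$$\omega(f)=3\cdot\#\{\text{good $\lambda$-turning points}\}+\#\{\text{good $W$-cusps}\}.$$
\end{definition}

Good points are stable under small real perturbations of $f$ and of the flag. They are preserved by real affine changes of coordinates, if the flag is transformed accordingly.

For a real Laurent polynomial $f$ we apply Definition \ref{weight} {\em in logarithmic coordinates}. This means that $df$ and $d^2f$ at $z\in\tor$ are the derivatives at $\xi=0$ of $f(z_1e^{\xi_1},\dots,z_ne^{\xi_n})$. Exponents $m\in\Z^n$ are thereby viewed as linear forms in $\xi$, and real points are points of $(\R^\times)^n$. On a smooth hypersurface the $\lambda$-turning points form a fiber of the logarithmic Gauss map of \cite{Kap}.

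A basis $\chi_1,\dots,\chi_n$ of $\Z^n$ defines an open embedding over $\R$
\begin{equation}\label{embedding}
\tor\hookrightarrow\CP^n,\qquad z\mapsto(z^{\chi_0}:z^{\chi_1}:\dots:z^{\chi_n}),\qquad\text{where }\chi_0=0.
\end{equation}
For a three-element subset $I\subset\{0,\dots,n\}$, put $L_I=\{x_i=0,\ i\in I\}$.

\begin{lemma}\label{lattice}
Let $n\geq2$ and let $R$ be an integer $n\times n$ matrix with $\det R=0$. Then there exists an integer matrix $U$ such that $U+NR\in GL_n(\Z)$ for all $N\in\Z$.
\end{lemma}
\begin{proof}
By the Smith normal form we may assume that $R$ is diagonal. Let $U$ be the matrix of a cyclic permutation of length $n$. Only the identity and this cycle contribute to the determinant, so $\det(U+NR)=N^n\det R\pm1=\pm1$.
\end{proof}

\begin{proposition}\label{key}
Let $n\geq 3$. Fix a flag $(\lambda,W)$ defined over $\mathbb Q$ and a finite set $\cF$ of real Laurent polynomials. Then there exists a basis $\chi_1,\dots,\chi_n$ of $\Z^n$ with the following property. For every $f\in\cF$ and every $I$, the image of $\{f=0\}$ under \eqref{embedding} has at least $\omega(f)$ real simple $L_I$-stationary points.
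\end{proposition}
\begin{proof}
Scale $\lambda$ to be integer, and choose an integer form $\mu$ such that $\lambda$ and $\mu$ span $W$. For a positive integer $M$ put
$$\rho_j=jM\lambda+j^2\mu,\qquad 0\leq j\leq n.$$
Then $\rho_j-\rho_i=(j-i)(M\lambda+(i+j)\mu)$. So no three of the points $\rho_j$ are collinear, and the directions of their differences tend to $\lambda$ when $M\to\infty$. By stability we can fix $M$ so large that for all $i\neq j$ and all $f\in\cF$ the following holds.
\begin{itemize}
\item The polynomial $f$ has at least as many good turning points for the flag $(\rho_j-\rho_i,W)$ as for $(\lambda,W)$.
\item No good cusp for $(\lambda,W)$ is a $(\rho_j-\rho_i)$-turning point.
\end{itemize}
The matrix with rows $\rho_1,\dots,\rho_n$ has rank $2<n$. By Lemma \ref{lattice} there are $u_1,\dots,u_n\in\Z^n$ such that the vectors
$$\chi_j=u_j+N\rho_j$$
form a basis of $\Z^n$ for every $N$. We show that this basis works for large $N$. It is enough to treat one polynomial $f$ and one triple $I=\{i,j,l\}$.

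In the chart $x_i=1$ the coordinates are $x_m=z^{\chi_m-\chi_i}$, $m\neq i$. Write $f(z)=g(x)$ and $p_m=x_m\,\dd g/\dd x_m$. By the chain rule,
$$df=\sum_{m\neq i}p_m(\chi_m-\chi_i),$$
and the quadratic form $d^2g$, expressed in the logarithmic frame, is
\begin{equation}\label{form}
B=d^2f-\sum_{m\neq i}p_m(\chi_m-\chi_i)^2.
\end{equation}
By \eqref{affine}, the $L_I$-stationary points are given by $f=0$, by $p_m=0$ for $m\notin I$, and by the vanishing of the determinant of $B$ bordered by $df$. This determinant may be computed in any basis.

Put
$$a_N=\frac{\chi_j-\chi_i}{N},\qquad b_N=\frac{\chi_l-\chi_i}{N}.$$
These forms converge to the basis $a=\rho_j-\rho_i$, $b=\rho_l-\rho_i$ of $W$. Complete $a,b$ to a basis of real linear forms by $c_3,\dots,c_n$. For large $N$, let $e_1^N,\dots,e_n^N$ be the basis dual to $a_N,b_N,c_3,\dots,c_n$. It converges when $N\to\infty$. Write
$$df=P_Na_N+Q_Nb_N+\sum_{m=3}^nR_{m,N}\,c_m.$$
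Both the equations $p_m=0$, $m\notin I$, and the equations $R_{m,N}=0$ express that $df$ lies in the span of $a_N$ and $b_N$. They differ by a constant invertible linear transformation. Modulo these equations one has $p_j=P_N/N$ and $p_l=Q_N/N$, so that \eqref{form} becomes
$$B=d^2f-N(P_Na_N^2+Q_Nb_N^2).$$

Modulo the same equations, expansion along the border shows that the bordered determinant is minus the Gram determinant of $B$ on the vectors
$$\eta=Q_Ne_1^N-P_Ne_2^N,\quad e_3^N,\ \dots,\ e_n^N.$$
The forms $a_N$ and $b_N$ vanish on $e_3^N,\dots,e_n^N$, while $a_N(\eta)=Q_N$ and $b_N(\eta)=-P_N$. Hence the Gram matrix of $B$ is obtained from that of $d^2f$ by subtracting $NP_NQ_N(P_N+Q_N)$ from the first diagonal entry. Denote by $D_N$ the Gram determinant of $d^2f$ on all these vectors, and by $H_N$ its Gram determinant on $e_3^N,\dots,e_n^N$. We have shown that the ideal of $L_I$-stationary points is given by
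\begin{equation}\label{split}
f=R_{3,N}=\dots=R_{n,N}=0,\qquad P_NQ_N(P_N+Q_N)H_N=\frac{D_N}{N}.
\end{equation}

Since $f$ is fixed and the bases $e^N$ converge, the functions $P_N$, $Q_N$, $R_{m,N}$, $H_N$ and $D_N$ converge uniformly on compact subsets of $\tor$. The limit of \eqref{split} is
\begin{equation}\label{limit}
f=R_3=\dots=R_n=0,\qquad PQ(P+Q)H=0,
\end{equation}
where $df=Pa+Qb+\sum R_mc_m$. Together with the first $n-1$ equations, the factors $Q$, $P$ and $P+Q$ define the turning points for the forms $a$, $b$ and $a-b=\rho_j-\rho_l$ respectively. The factor $H$ defines the $W$-cusps.

At a good turning point for one of these three forms we have $H\neq0$ and $df\neq0$, so exactly one of the four factors vanishes. By the choice of $M$, the same holds at every good cusp for $(\lambda,W)$. Thus all these points are distinct real simple solutions of \eqref{limit}, and there are at least $\omega(f)$ of them. The proposition follows by stability.
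\end{proof}

\begin{remark}
Given the other equations in \eqref{split}, the determinant $D_N$ vanishes at the critical points of the logarithmic Gauss map. For $n=2$ these are the log-inflection points of \cite{MR}. The computation leading to \eqref{split} is valid for $n=2$ as well. But the determinant of $a_N$ and $b_N$ is then $\pm N^{-2}$, so their limits cannot be independent. This is in agreement with \eqref{klein}.
\end{remark}

\section{Hypersurfaces with real turning points and cusps}

We now produce Laurent polynomials with large $\omega$. For surfaces it is enough to consider pairs of pants.

\begin{proposition}\label{pants}
Let $m_0,\dots,m_3\in\Z^3$ be the vertices of a tetrahedron of volume $\frac16$, and let $f=\sum z^{m_i}$. Then $\omega(f)=4$ for all flags from a non-empty Zariski open set.
\end{proposition}
\begin{proof}
The monomials $y_i=z^{m_i}$ identify $(\C^\times)^3$ over $\R$ with the torus of a projective space with homogeneous coordinates $y_0,\dots,y_3$. The map $y\mapsto df=\sum y_im_i$ is a real linear isomorphism from $\{\sum y_i=0\}$ to the space of linear forms. So for generic $\lambda$ there is exactly one $\lambda$-turning point in the torus, and it is real and simple.

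Let $e_3$ span the kernel of $W$, and put $h_i=m_i(e_3)$. For generic $W$ these numbers are distinct. The cusps are given by the independent linear equations
$$\sum y_i=\sum h_iy_i=\sum h_i^2y_i=0.$$
Their solution $y_i=\prod_{j\neq i}(h_i-h_j)^{-1}$ is real, simple, and lies in the torus. It is a $\lambda$-turning point for only one direction $\lambda$ in $W$.
\end{proof}

In higher dimensions we start from plane curves.

\begin{lemma}\label{curve}
Let $k\geq2$ and let $J\subset\R$ be an open interval. There exists a real polynomial $\gamma(x,y)$ of degree $k$ such that
\begin{itemize}
\item the system $\gamma=\dd_y\gamma=0$ has $k(k-1)$ real simple solutions with $x\in J$,
\item for every real $x\notin J$ the polynomial $\gamma(x,\cdot)$ has $k$ distinct real roots.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\ell_i=y-ix-i^2$ for $1\leq i\leq k$. No two of the lines $\ell_i=0$ are parallel and no three are concurrent. Set
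$$\gamma=\prod_i\ell_i+\varepsilon^2\sum_{i<j}\ \prod_{m\neq i,j}\ell_m.$$
Near the point $\ell_i=\ell_j=0$, use the coordinates $u=\ell_i/\varepsilon$ and $v=\ell_j/\varepsilon$. When $\varepsilon\to0$, the functions $\gamma/\varepsilon^2$ and $\dd_y\gamma/\varepsilon$ tend to $c(uv+1)$ and $c(u+v)$ with $c\neq0$. So for small $\varepsilon$ each pair $i<j$ gives two real simple solutions.

Fix such an $\varepsilon$. The leading form $\prod(y-ix)$ has distinct real factors. Hence $\gamma(x,\cdot)$ has $k$ distinct real roots outside a bounded interval of values of $x$. An affine change of the variable $x$ moves this interval into $J$.
\end{proof}

\begin{lemma}\label{simplex}
For $n\geq3$ and $k\geq3$ there exists a real polynomial $g$ on $\C^n$ of degree at most $k$ such that $\omega(g)\geq\iota_n(k)$, in the affine coordinates, for the flag $(dx_1,\langle dx_1,dx_2\rangle)$.
\end{lemma}
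\begin{proof}
Choose disjoint intervals $J_2,\dots,J_n$. Let $\gamma_j(x_1,x_j)$ be given by Lemma \ref{curve} for $J_j$, with $\deg\gamma_2=k$ and $\deg\gamma_j=k-1$ for $j\geq3$. Write $\gamma_j'=\dd\gamma_j/\dd x_j$, and put
$$g=\gamma_2(x_1,x_2)+\varepsilon\sum_{j=3}^n\int_0^{x_j}\gamma_j(x_1,y)\,dy.$$
After division by powers of $\varepsilon$, the systems for turning points and for cusps tend, as $\varepsilon\to0$, to
$$\gamma_2=\dots=\gamma_n=\gamma_2'=0
\qquad\text{and}\qquad
\gamma_2=\dots=\gamma_n=\gamma_3'\cdots\gamma_n'=0.$$

Fix $j$ and a real simple solution $(x_1,x_j)$ of $\gamma_j=\gamma_j'=0$ with $x_1\in J_j$. For each $m\neq j$ we have $x_1\notin J_m$, so there are $\deg\gamma_m$ real values of $x_m$ with $\gamma_m=0$ and $\gamma_m'\neq0$. Every resulting point solves only the first system if $j=2$, and only the second one if $j\geq3$. It is a simple solution, since the Jacobian matrix is block triangular with invertible diagonal blocks. Therefore, for small $\varepsilon\neq0$,
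$$\omega(g)\geq 3k(k-1)^{n-1}+(n-2)k(k-1)^{n-2}(k-2)\geq\iota_n(k).\qedhere$$
\end{proof}

Translates of a simplex do not tile the space, so we pass to a cube. For this we use the classical covering given by the elementary symmetric functions.

\begin{proposition}\label{cube}
For $n\geq 3$ and $k\geq3$ there exist a flag defined over $\mathbb Q$ and a real polynomial $f$ with exponents in $[0,k]^n$ such that, in logarithmic coordinates, $\omega(f)\geq n!\,\iota_n(k)$.
\end{proposition}
\begin{proof}
Let $\pi:\tor\to\C^n$ be given by the elementary symmetric functions, and put $c=\pi(1,2,\dots,n)$. The fiber over $c$ consists of $n!$ real points $z_\sigma$, $\sigma\in S_n$. Since $z_\sigma$ has distinct coordinates, the differential $T_\sigma$ of $\pi$ at $z_\sigma$ in logarithmic coordinates is invertible.

Choose a rational flag $(\lambda,W)$ so generic that, for every $\sigma$, the form $\lambda\circ T_\sigma^{-1}$ has non-zero first coordinate and the plane $W\circ T_\sigma^{-1}$ has non-zero Pl\"ucker coordinate of index $(1,2)$. Put $A=\operatorname{diag}(r,r^2,\dots,r^n)$. When $r\to\infty$, each flag $(\lambda,W)\circ(AT_\sigma)^{-1}$ tends to $(dx_1,\langle dx_1,dx_2\rangle)$. Let $g$ be given by Lemma \ref{simplex}. By stability, we can fix $r$ such that
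$$\omega(g\circ AT_\sigma)\geq\iota_n(k)$$
for the flag $(\lambda,W)$ and all $\sigma$.

Now put
$$f(z)=g\big(\delta^{-1}A(\pi(z)-c)\big).$$
Its exponents lie in $[0,k]^n$, because $\pi$ has degree one in each variable. When $\delta\to0$, the function $\xi\mapsto f(z_\sigma e^{\delta\xi})$ tends to $g(AT_\sigma\xi)$ uniformly on compact sets. The homothety $\xi\mapsto\delta\xi$ preserves all flags. So for small $\delta>0$, disjoint neighborhoods of the points $z_\sigma$ contribute at least $\iota_n(k)$ each to $\omega(f)$.
\end{proof}

\section{Proof of Theorem \ref{main}, Theorem \ref{surfaces} and Corollary \ref{crofton}}

It remains to patchwork many copies of the polynomials of the previous section. The point to check is that one hypersurface works for all $L$. This holds because, seen from most vertices of the tropical limit, $L$ is close to a coordinate subspace.

Consider real numbers $c_m$ and integers $\nu(m)$ indexed by $m\in\Z^n$. For $v\in\Z^n$ denote by $\sigma_v\subset\Z^n$ the set where $\nu(m)-\langle v,m\rangle$ attains its minimum.

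\begin{proposition}\label{patch}
Let $n\geq3$. Let $\cF$ be a finite set of real Laurent polynomials with $\omega(f)\geq w$ for all $f\in\cF$, with respect to one rational flag. Let $V\subset\Z^n$ and $C_0>0$. Suppose that for every $v\in V$
\begin{itemize}
\item the set $\sigma_v$ is finite and non-empty, and $|v|\leq C_0(1+|m|)$ for $m\in\sigma_v$,
\item the sum $\sum_{m\in\sigma_v}c_mz^m$ is a monomial times a polynomial $f_v\in\cF$.
\end{itemize}
Then there exist a lattice simplex $\Delta$ of volume $1/n!$ and a constant $C_1$ with the following property. For every $d\geq 3$ there is a smooth real hypersurface $X\subset\CP^n$ of degree $d$ such that for all real $L$ of codimension $3$
$$s(X,L)\geq w\cdot\#\{v\in V\ |\ \sigma_v\subset d\Delta\}-C_1d^{n-1}.$$
\end{proposition}
\begin{proof}
Take the basis $\chi_1,\dots,\chi_n$ given by Proposition \ref{key}, and identify $\tor$ with the torus of $\CP^n$ by \eqref{embedding}. Let $\Delta$ be the convex hull of $\chi_0,\dots,\chi_n$. The Laurent polynomials with exponents in $d\Delta$ are exactly the polynomials of degree at most $d$ in $x_1,\dots,x_n$.

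A subspace $L$ is given by three linear equations. Denote their Pl\"ucker coordinates by $\Pi_I(L)$, so that $L_I$ is the subspace whose only non-zero coordinate is $\Pi_I$. By Proposition \ref{key} and stability, there exist a compact set $K\subset\tor$ and a number $0<\varepsilon<1$, both independent of $d$, with the following property.
\begin{itemize}
\item[$(*)$] Let $h$ be a real Laurent polynomial with $|h-f|<\varepsilon$ on $K$ for some $f\in\cF$. Let $L$ be real, and suppose that for some $I$ one has $|\Pi_J(L)|\leq\varepsilon|\Pi_I(L)|$ for all $J\neq I$. Then $\{h=0\}$ has at least $w$ real simple $L$-stationary points in $K$.
\end{itemize}

Fix $d$ and put $V_d=\{v\in V\ |\ \sigma_v\subset d\Delta\}$. This set lies in a ball of radius $O(d)$. Consider the patchworking polynomial
$$F_t(z)=\sum_{m\in d\Delta\cap\Z^n}c_m\,t^{-\nu(m)}z^m.$$
For $v\in V_d$ write $t^v=(t^{v_1},\dots,t^{v_n})$. After multiplication by a suitable power of $t$ and by a monomial, $F_t(t^vz)$ tends to $f_v$ when $t\to+\infty$. Fix $t>\varepsilon^{-2}$ so large that all these normalized polynomials differ from $f_v$ by less than $\varepsilon$ on $K$, and that the sets $t^vK$, $v\in V_d$, are disjoint. These finitely many strict inequalities survive a small change of the coefficients of $F_t$. So they also hold for a real polynomial defining a smooth hypersurface $X\subset\CP^n$ of degree $d$. Note that $L$ plays no role in the choice of $X$.

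Let now $L$ be any real subspace of codimension $3$. Multiplication by $t^v$ is a real projective transformation, and the Pl\"ucker coordinates of $t^{-v}L$ are
$$\Pi_I(L)\,t^{\langle v,\chi_I\rangle},\qquad\text{where }\chi_I=\sum_{i\in I}\chi_i.$$
If $t^{-v}L$ satisfies the hypothesis of $(*)$, then $X$ has at least $w$ real simple $L$-stationary points in $t^vK$.

Otherwise, the two largest Pl\"ucker coordinates of $t^{-v}L$, say of indices $I\neq J$, are non-zero and satisfy
$$\varepsilon\leq\left|\frac{\Pi_I(L)}{\Pi_J(L)}\right|t^{\langle v,\chi_I-\chi_J\rangle}\leq\varepsilon^{-1}.$$
Since $t>\varepsilon^{-2}$, for given $L$, $I$ and $J$ this leaves at most one value for the integer $\langle v,\chi_I-\chi_J\rangle$. Moreover $\chi_I\neq\chi_J$, as the points $\chi_0,\dots,\chi_n$ are affinely independent. So the exceptional $v\in V_d$ lie on at most $\binom{n+1}{3}^2$ hyperplanes. Each hyperplane contains $O(d^{n-1})$ integer points of a ball of radius $O(d)$, with a constant independent of the hyperplane. This proves the proposition.
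\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Take $c_m=1$ and
$$\nu(m)=\sum_{i=1}^3m_i^2+\sum_{i<j}(m_i-m_j)^2.$$
Replace each square by its piecewise linear interpolation between consecutive integers. We get a convex extension of $\nu$ to $\R^3$. Its domains of linearity are the chambers of the arrangement of planes $m_i\in\Z$, $m_i-m_j\in\Z$. They form the Freudenthal triangulation, which consists of the integer translates of six tetrahedra of volume $\frac16$.

Let $V$ be the set of gradients of the extension on these tetrahedra. The gradients are distinct integer vectors and grow at most linearly, and each $\sigma_v$ is the set of vertices of the corresponding tetrahedron. By Proposition \ref{pants}, the hypotheses of Proposition \ref{patch} hold with $w=4$ for a generic rational flag. Since $\Delta$ does not depend on $d$, the simplex $d\Delta$ contains $d^3-O(d^2)$ tetrahedra. The theorem follows.
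\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k\geq3$, and take the flag and the polynomial $f$ from Proposition \ref{cube}. Define $c_m$ by extending the coefficients of $f$ periodically modulo $(k+1)\Z^n$. Split $\Z$ into the blocks
$$B_j=\{(k+1)j,\dots,(k+1)j+k\},\qquad j\in\Z.$$
Define $\varphi:\Z\to\Z$ by $\varphi(0)=0$ and
$$\varphi(i+1)-\varphi(i)=\begin{cases}2j&\text{if }i,\,i+1\in B_j,\\ 2j+1&\text{if }i\in B_j,\ i+1\in B_{j+1}.\end{cases}$$
Put $\nu(m)=\sum\varphi(m_i)$ and $V=2\Z^n$. For $v=2u$ we have $\sigma_v=B_{u_1}\times\dots\times B_{u_n}$. So Proposition \ref{patch} applies with $\cF=\{f\}$ and $w=n!\,\iota_n(k)$.

The simplex $d\Delta$ contains $\frac{d^n}{n!(k+1)^n}-O(d^{n-1})$ of the cubes $\sigma_v$. Since $\iota_n(d)\sim(n+1)d^n$, we obtain
$$\liminf_{d\to\infty}\ \max_X\ \min_L\ \frac{s(X,L)}{\iota_n(d)}\ \geq\ \frac{k(k-1)^{n-2}(k-2)}{(k+1)^n},$$
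where $X$ runs over the smooth real hypersurfaces of degree $d$. The left-hand side does not depend on $k$, and the right-hand side tends to $1$ when $k\to\infty$. It remains to take for $X_d$ a hypersurface attaining the maximum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crofton}]
The real hyperplanes containing a real subspace $L$ of codimension $3$ form a plane in $(\RP^n)^\vee$, and every plane arises in this way. By the Cauchy--Crofton formula (see e.g. \cite{San}), the ratio $\vol\Gamma_X/\vol\RP^{n-2}$ is the average over $L$ of the number of real $L$-stationary points. The parabolic locus of a smooth hypersurface of degree $d\geq3$ has dimension $n-2$, so for almost every $L$ the system \eqref{system} has finitely many solutions. The inequality now follows from B\'ezout's theorem, and its asymptotic sharpness follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{BLdM12}

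\bibitem[ACG18]{ACG} F.~Aroca Bisquert, A.~Camacho Calder\'on and M.~G\'omez Morales. Transversal special parabolic points in the graph of a polynomial obtained under Viro's patchworking. arXiv:1805.07326.

\bibitem[BB10]{BB} B.~Bertrand and E.~Brugall\'e. On the number of connected components of the parabolic curve. {\em C. R. Math. Acad. Sci. Paris}, 348:287--289, 2010.

\bibitem[BLR13]{BLR} B.~Bertrand, L.~L\'opez de Medrano and J.-J.~Risler. On the total curvature of tropical hypersurfaces. arXiv:1303.5334.

\bibitem[BLdM12]{BLdM} E.~Brugall\'e and L.~L\'opez de Medrano. Inflection points of real and tropical plane curves. {\em J. Singul.}, 4:74--103, 2012.

\bibitem[Ded25]{Ded} T.~Dedieu. Some classical formul{\ae} for curves and surfaces. arXiv:2510.18686.

\bibitem[GS18]{GS} Y.~Ganor and E.~Shustin. Enumeration of plane unicuspidal curves of any genus via tropical geometry. arXiv:1807.11443.

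\bibitem[Kap91]{Kap} M.~Kapranov. A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map. {\em Math. Ann.}, 290:277--285, 1991.

\bibitem[Kle76]{Kle} F.~Klein. Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve. {\em Math. Ann.}, 10:199--209, 1876.

\bibitem[MO06]{MO} G.~Mikhalkin and A.~Okounkov. Geometry of planar log-fronts. arXiv:math/0608018.

\bibitem[MR16]{MR} G.~Mikhalkin and A.~Renaudineau. Tropical limit of log-inflection points for planar curves. arXiv:1612.04083.

\bibitem[Ore07]{Ore} S.~Orevkov. Sharpness of Risler's upper bound for the total curvature of an affine real algebraic hypersurface. {\em Russian Math. Surveys}, 62, 2007.

\bibitem[San76]{San} L.~Santal\'o. {\em Integral geometry and geometric probability}. Addison-Wesley, 1976.

\bibitem[Vir88]{Vir88} O.~Viro. Some integral calculus based on Euler characteristic. In {\em Topology and geometry, Rohlin Seminar}, Lecture Notes in Math. 1346, pages 127--138. Springer, 1988.

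\bibitem[Vir06]{Vir} O.~Viro. Patchworking real algebraic varieties. arXiv:math/0611382.

\end{thebibliography}
\end{document}
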